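\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem*{rem*}{Remark}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\Arg}{Arg}
\DeclareMathOperator{\sech}{sech}

\begin{document}
\title{The focusing NLS equation with Robin boundary condition:
boundary values and spectral functions for infinite time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the focusing nonlinear Schr\"odinger equation on the half-line with the Robin
condition $u_x+qu=h$ and arbitrary square integrable initial data. For $h=0$ we show that the
time average of $|u(0,t)|^2$ is an alternating sum over the stationary eigenvalues. For
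$q\ne0$ the error is bounded by the mass, uniformly in time. This gives a necessary and
sufficient condition for the boundary values to be square integrable. Under this condition we
compute $\int|u(0,t)|^2\dd t$ and the spectral functions of the boundary values for infinite
time. For summable $h$ of any size, we prove that the time average exists and that the jump
datum of the half-line Riemann--Hilbert problem converges as the final time tends to infinity.
Nothing is assumed about eigenvalues, spectral singularities or the boundary values.
\end{abstract}

\section{Introduction}

In the unified transform method \cite{F02,FIS05}, an initial boundary value (IBV) problem for
the nonlinear Schr\"odinger (NLS) equation on the half-line is encoded in a Riemann--Hilbert
(RH) problem on the cross $\R\cup\ii\R$. The initial data supply two spectral functions $a(k)$,
$b(k)$. The boundary values on $0<t<T$ supply two more, $A(k;T)$ and $B(k;T)$, which enter the
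jump matrix through a single combination $\Gamma(k;T)$. To describe the solution for all times
by one RH problem, one has to let $T\to\infty$. In \cite{F02,FIS05} this is done by assuming
that the boundary values decay rapidly.

The homogeneous Robin problem can also be treated by a B\"acklund continuation to the whole line
\cite{BT91,T91,DP11}. Its and Shepelsky \cite{IS13} stressed that the decay assumption often
fails for this problem, because solitons can stay at the boundary. They took the function
$\tilde\Gamma(k)$ suggested by the formal limit $T\to\infty$ and verified directly, under generic
assumptions on the zeros of the spectral functions, that the resulting RH problem solves the IBV
problem. Lee and Lenells \cite{LL23} extended this to data with $u_0',xu_0\in L^2$ and obtained
the long-time asymptotics. In the focusing case they assume that the eigenvalues are simple and
that there are no spectral singularities.

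Recently, Antonopoulou, Chatziafratis and Kamvissis \cite{ACK26} studied the non-homogeneous
Robin condition, which is not linearizable. They take $q\neq0$, weighted $H^2$ data and
$(1+t)(|h|+|h'|)\in L^1$. They show that the scattering data converge and that the solution
approaches a whole-line solution, provided that the limiting eigenvalues are simple and imaginary
and there are no spectral singularities. They also argue that the unified transform cannot be
applied, since the boundary values have no fixed asymptotic form.

The works \cite{IS13,LL23,ACK26} go around the limit $T\to\infty$. They reach the boundary values
only after an RH problem has been analyzed, and hence only for localized, generic data. In the
present paper we determine the size of the boundary values first, for all data of finite mass,
and we carry out the limit. We consider
\begin{equation}\label{ibv}
\begin{aligned}
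&\ii u_t+u_{xx}+2|u|^2u=0, && x>0,\ t>0,\\
&u(x,0)=u_0(x), && x>0,\\
&u_x(0,t)+q\,u(0,t)=h(t), && t>0,
\end{aligned}
\end{equation}
where $q\in\R$, $u_0\in L^2(\R_+)$ and
\begin{equation}\label{h}
\sum_{n\ge0}\|h\|_{L^{4/3}(n,n+1)}<\infty .
\end{equation}
Write $M=\|u\|_{L^2}^2$ and $q_+=\max(q,0)$. Our results are the following.
\begin{itemize}
\item[(i)] Let $h=0$, and let $\ii\eta_1,\ii\eta_2,\dots$, with $\eta_1>\eta_2>\dots>|q|/2$, be the
imaginary eigenvalues of odd multiplicity. If $q\ne0$, then for every bounded time interval $J$,
\[
\Bigl|\int_J|u(0,t)|^2\dd t-\Omega|J|\Bigr|\le\frac{\pi(M+q_+)}{|q|},\qquad
\Omega=\sum_j(-1)^{j-1}(4\eta_j^2-q^2).
\]
For $q<0$ the constant $\pi$ is optimal. The formula for the mean value extends to $q=0$ and to
$h\ne0$ (Theorems \ref{t1} and \ref{t2}).
\item[(ii)] For all $q$, $u_0$ and $h$ as above, $\Gamma(k;T)$ converges in measure to a meromorphic
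function as $T\to\infty$. For $h=0$ the limit is the function $\tilde\Gamma$ of \cite{IS13}
(Theorem \ref{t3}).
\item[(iii)] For $h=0$ and $q\ne0$, the function $u(0,\cdot)$ is square integrable if and only if
$\Omega=0$. In that case $A(k;T)$ and $B(k;T)$ converge, and both their limits and
$\int_\R|u(0,t)|^2\dd t$ are given explicitly by the initial data (Theorem \ref{t4}).
\end{itemize}
Thus the independence from assumptions on the boundary values, established in \cite{IS13} by a
verification for generic data and $h=0$, holds for the limit $T\to\infty$ itself, for all $L^2$
data and also for $h\ne0$. We have not found the formula for $\Omega$ or the integral in (iii) in
the literature, even for pure multi-solitons.

A few words on the method and its sources are in order. Under the homogeneous Robin condition, the
$t$-equation of the Lax pair at $x=0$ is a Kaup--Newell problem \cite{KN78}, up to a gauge, with
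spectral parameter $\sqrt{4k^2+q^2}$. For $k$ on the imaginary axis above $\ii|q|/2$ it preserves an
indefinite form. We compute its rotation number, in the spirit of \cite{JM82}, by following
$\arg a$ where the form is positive and $\arg b$ where it is negative. The error is controlled by
one subharmonic function whose Riesz mass is bounded in terms of $M$ and $q$. The resulting formula
resembles the trace formulas of \cite{GS96}. Local smoothing estimates on unit time intervals were
derived from the Lax pair on the line in \cite{HKV24}; the estimate in (i) is global in time.

\section{The spectral formalism for IBV problems with $L^2$ data}

We first fix the notion of solution. Let $H=-\dd^2/\dd x^2$ in $L^2(\R_+)$, with the condition
$\varphi'(0)+q\varphi(0)=0$. We understand (\ref{ibv}) as the equation
\[
u(t)=\ee^{-\ii tH}u_0+\ii\int_0^t\ee^{-\ii(t-s)H}\bigl(2|u|^2u-h\delta_0\bigr)(s)\,\dd s
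\]
in $X(J)=C(J;L^2)\cap L^4(J;C_0[0,\infty))$, and we put $f(t)=u(0,t)\in L^4_{\rm loc}$.

The operator $H$ is the even part of the Hamiltonian with a delta potential, so the kernel of
$\ee^{-\ii tH}$ is $O(|t|^{-1/2})$ for $|t|\le1$ \cite{HMZ07,DH09}. Hence the Strichartz estimates
hold on unit intervals, and $h\delta_0$ with $h\in L^{4/3}$ is an admissible source. The standard
contraction argument \cite{Ts87,C03} then applies. If $R\ge1$ bounds $\|u(s)\|_{L^2}$ and
$\|h\|_{L^{4/3}}$, there is a unique solution on $J=[s,s+cR^{-4}]$. Its norm in $X(J)$ is at most
$CR$, and it is a Lipschitz function of $(u(s),h)$. For $u_0$ in the domain of $H$ and
$h\in C_c^\infty(0,\infty)$, differentiation in $t$ gives a strong solution
$u\in C(H^2)\cap C^1(L^2)$. Such solutions approximate any other in $X(J)$. In particular,
$M'=2\Im(\bar fh)$.

Let $J$ start at $s$, with $|J|\le1$ and $\varepsilon=\|h\|_{L^{4/3}(J)}\le1$, and put
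$R^2=\sup_J(1+M)$. Covering $J$ by $O(R^4)$ local intervals gives $\|f\|_{L^4(J)}\le CR^2$, whence
$R^2\le1+M(s)+C\varepsilon R^2$. By (\ref{h}), the half-axis $t\ge0$ splits into intervals on which
$C\varepsilon\le1/2$, with summable $\varepsilon$. So the solution is global and
$M_*:=\sup_{t\ge0}M(t)<\infty$. For $h=0$ it exists for all $t\in\R$, and $M$ is constant.

Throughout, $k=\xi+\ii\eta\in\C^+$, and $I$, $II$ are the open quadrants $\xi>0$, $\xi<0$ of $\C^+$.
The $x$-equation of the Lax pair is used in the form
\begin{equation}\label{xeq}
b_x=-2\ii kb+ua,\qquad a_x=-\bar ub,\qquad (b,a)\to(0,1)\ \text{ as }x\to\infty .
\end{equation}
The spectral functions $a(k)$, $b(k)$ are the values of the solution at $x=0$.

\begin{lem}\label{l1}
For $u\in L^2(\R_+)$, problem (\ref{xeq}) has a unique solution. It is analytic in $k\in\C^+$ and
smooth in $u$, and
\begin{equation}\label{ab}
0<|a|^2+|b|^2\le1,\qquad |1-a|\le\frac M{2\eta},\qquad
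\rho:=\frac{|b|^2}{|a|^2+|b|^2}\le\frac M{4\eta}.
\end{equation}
\end{lem}

\begin{proof}
Let $Kg(x)=\int_x^\infty\ee^{2\ii k(y-x)}g(y)\,\dd y$. This operator maps $L^2$ to $C_0$, and its norm
in $L^2$ is at most $1/(2\eta)$. Problem (\ref{xeq}) is equivalent to
\[
b=-K(ua),\qquad a(x)=1-\int_x^\infty\bar u\,K(ua)\,\dd y .
\]
The last equation is a contraction in $L^\infty(x_0,\infty)$ for large $x_0$, and the linear system
continues the solution to $x=0$. Since $(|a|^2+|b|^2)_x=4\eta|b|^2\ge0$, the first bound holds. The
second then follows from the integral equation. The third follows by integrating
$\rho_x\ge4\eta\rho(1-\rho)-2|u|\sqrt{\rho(1-\rho)}\ge-|u|^2/(4\eta)$.
\end{proof}

\begin{lem}\label{l2}
Let $\Phi\le0$ be subharmonic in $\C^+$, with $\limsup_{\eta\to\infty}\eta|\Phi(\ii\eta)|\le m$. Then
\begin{equation}\label{riesz}
\Phi(k)=\int_{\C^+}\log\Bigl|\frac{k-z}{k-\bar z}\Bigr|\dd\nu(z)
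-\frac1\pi\int_\R\frac{\eta\,\dd\mu(s)}{|k-s|^2},\qquad
2\int\Im z\,\dd\nu+\frac{\mu(\R)}\pi\le m,
\end{equation}
with positive measures $\nu$, $\mu$, and $\int_\R|\Phi(\xi+\ii\eta)|\dd\xi\le\pi m$ for all $\eta>0$.
If $\eta_0>0$ and $\Phi$ is harmonic near almost every point of $\ii(\eta_0,\infty)$, then
\begin{equation}\label{var}
\int_{\eta_0}^\infty|\partial_\xi\Phi(\ii\eta)|\,\dd\eta\le\frac{\pi m}{2\eta_0}.
\end{equation}
\end{lem}

\begin{proof}
The Riesz--Herglotz theorem \cite{AG01} gives the representation, up to a term $-c\eta$ with $c\ge0$.
Put $k=\ii\eta$, multiply by $-\eta$ and let $\eta\to\infty$. Fatou's lemma gives $c=0$ and the
inequality in (\ref{riesz}). The integrals in $\xi$ of the two kernels are $-2\pi\min(\eta,\Im z)$
and $\pi$, which gives the $L^1$ bound.

At points of harmonicity we may differentiate under the integrals. Let $z=x+\ii y$. The
$\xi$-derivative of the first kernel at $\xi=0$ vanishes if $x=0$, and otherwise has constant sign.
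The integral of its modulus over $(\eta_0,\infty)$ is then
\[
\arctan\frac{\eta_0+y}{|x|}-\arctan\frac{\eta_0-y}{|x|}.
\]
This is at most $\pi$, and at most $\arcsin(y/\eta_0)$ if $y<\eta_0$. So it never exceeds
$\pi y/\eta_0$. For the second kernel the corresponding integral is
$|s|/(s^2+\eta_0^2)\le1/(2\eta_0)$. These two bounds give (\ref{var}).
\end{proof}

In particular, a function analytic in $\C^+$, bounded by $1$ and equal to $1+O(1/\eta)$, has a unique
representation
\begin{equation}\label{fact}
\prod_j\frac{k-k_j}{k-\bar k_j}\,\exp\Bigl(\frac1{\pi\ii}\int_\R\frac{\dd\mu(s)}{k-s}\Bigr),
\qquad\sum_j\Im k_j<\infty,\quad\mu\ge0,\quad\mu(\R)<\infty .
\end{equation}
For $\Phi=\log|a|$ we may take $m=M/2$, so
\begin{equation}\label{loga}
\int_\R\bigl|\log|a(\xi+\ii\eta)|\bigr|\dd\xi\le\frac{\pi M}2 .
\end{equation}
The next lemma implies that $a$ and $b$ have no common singular inner factor. For the discrete
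analogue of this fact, see \cite{Tsai05}.

\begin{lem}\label{l3}
Let $W=\frac12\log(|a(k)|^2+|b(k)|^2)$. Then $\int_{s_1}^{s_2}|W(\xi+\ii\eta)|\dd\xi\to0$ as
$\eta\to0$, for every bounded interval $(s_1,s_2)$.
\end{lem}

\begin{proof}
Since $0\le\partial_x\log(|a|^2+|b|^2)\le4\eta$, we have $|W|\le2\eta x+|\log|a(x,k)||$ for each $x>0$.
Apply (\ref{loga}) to the restriction of $u$ to $(x,\infty)$. The upper limit of the integral is then
at most $\frac\pi2\int_x^\infty|u|^2$, and $x$ is arbitrary.
\end{proof}

Now let $\psi(k,t)=(b(k,t),a(k,t))^T$ be the spectral functions of $u(\cdot,t)$. They obey the
$t$-equation
\begin{equation}\label{teq}
\psi_t=\mathcal A\psi,\qquad
\mathcal A=\begin{pmatrix}-4\ii k^2+\ii|f|^2&(2k-\ii q)f+\ii h\\
-(2k+\ii q)\bar f+\ii\bar h&-\ii|f|^2\end{pmatrix}.
\end{equation}
To see this for a strong solution, let $\psi(x,k,t)$ solve (\ref{xeq}) and consider
\[
\psi_t-\begin{pmatrix}-4\ii k^2+\ii|u|^2&2ku+\ii u_x\\-2k\bar u+\ii\bar u_x&-\ii|u|^2\end{pmatrix}\psi .
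\]
By the NLS equation, this vector solves the differential equations (\ref{xeq}). It tends to $0$ as
$x\to\infty$, so it vanishes by uniqueness. Setting $x=0$ gives (\ref{teq}). The integrated form of
(\ref{teq}) survives limits in $X(J)$, and thus holds for all solutions.

Let $Y(k,t)$ solve $Y_t=\mathcal AY$ with $Y(k,0)$ the identity matrix. It is entire in $k$, and
$\det Y=\ee^{-4\ii k^2t}$. In this notation, the spectral functions of the boundary values
\cite{FIS05,IS13} are
\begin{equation}\label{AB}
\begin{pmatrix}B(k;T)\\A(k;T)\end{pmatrix}=Y^{-1}(k,T)\begin{pmatrix}0\\1\end{pmatrix},\qquad
\begin{pmatrix}\overline{A(\bar k;T)}\\-\overline{B(\bar k;T)}\end{pmatrix}
=\ee^{-4\ii k^2T}Y^{-1}(k,T)\begin{pmatrix}1\\0\end{pmatrix}.
\end{equation}
The jump datum is defined for $k\in II$ by
\begin{equation}\label{Gam}
\Gamma(k;T)=-\frac{\overline{B(\bar k;T)}}{a(k,0)\,d(k;T)},\qquad
d(k;T)=a(k,0)\overline{A(\bar k;T)}+b(k,0)\overline{B(\bar k;T)} .
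\end{equation}
Taking the determinant of the second vector in (\ref{AB}) with $\psi(k,0)=Y^{-1}(k,T)\psi(k,T)$ shows
that $d(k;T)=a(k,T)$.

Finally, write $g^*(k)=\overline{g(-\bar k)}$ and put
\begin{equation}\label{Del}
\Delta=(2k-\ii q)aa^*-(2k+\ii q)bb^*,\qquad
Z=\ee^{-4\ii k^2t}\begin{pmatrix}(2k-\ii q)a^*\\(2k+\ii q)b^*\end{pmatrix}.
\end{equation}
The function $\Delta$ is denoted by $\alpha$ in \cite{IS13}. Its zeros are the eigenvalues of the Robin
problem, apart from a possible zero at $\ii|q|/2$. Applying $*$ to (\ref{teq}), and using
$\det(Z,\psi)=\ee^{-4\ii k^2t}\Delta$, we find
\begin{equation}\label{Zt}
Z_t=\mathcal AZ-4\ii k\,\ee^{-4\ii k^2t}\begin{pmatrix}hb^*\\\bar ha^*\end{pmatrix},\qquad
\Delta_t=-4\ii k\,(h\,ab^*-\bar h\,a^*b).
\end{equation}
For $h=0$ this is the Robin symmetry of \cite{F02,FIS05}, and $\Delta$ is conserved. A related formula
for the drift of $\Delta$ appears in \cite{ACK26}.

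\section{The boundary values for Robin boundary condition}

Let $\kappa=|q|/2$. On the imaginary axis, $\Delta$ reduces to the real analytic function
\begin{equation}\label{D}
D(\eta):=-\ii\Delta(\ii\eta)=(2\eta-q)|a|^2-(2\eta+q)|b|^2=(|a|^2+|b|^2)(2\eta-q-4\eta\rho).
\end{equation}
By (\ref{ab}), $D(\eta)>0$ for $2\eta>M+q$. Hence $D$ has finitely many zeros in $[\eta_0,\infty)$ for
each $\eta_0>0$. Define
\begin{equation}\label{Om}
\Omega=\int_{\{\eta>\kappa:\ D(\eta)<0\}}8\eta\,\dd\eta=\sum_j(-1)^{j-1}(4\eta_j^2-q^2),
\end{equation}
where $\eta_1>\eta_2>\dots$ are the zeros of $D$ of odd order in $(\kappa,\infty)$. Since $D<0$ requires
$2\eta<M+q$,
\begin{equation}\label{OmM}
0\le\Omega\le M\,(M+2q)_+ .
\end{equation}

\begin{thm}\label{t1}
Let $h=0$ and $u_0\in L^2(\R_+)$. For every bounded interval $J\subset\R$,
\begin{equation}\label{main}
\Bigl|\int_J|u(0,t)|^2\dd t-\Omega|J|\Bigr|\le
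\begin{cases}\pi(M+q_+)/|q|,&q\ne0,\\ 12+8M|J|^{1/2},&q=0.\end{cases}
\end{equation}
\end{thm}

\begin{proof}
Let $J=[s,t]$ and $F=\int_J|f|^2$. We write $[\,\cdot\,]_s^t$ for the increment over $J$. Unless stated
otherwise, $a$ and $b$ are evaluated at $k=\ii\eta$ with $\eta>\kappa$, so that $2\eta\pm q>0$. Recall
that $D$ does not depend on time.

\emph{Step 1: the rotation number.} Put
\[
p=|f|^2+\frac{(4\eta^2-q^2)\Re(fa\bar b)}{\max\{(2\eta-q)|a|^2,\ (2\eta+q)|b|^2\}},\qquad
w(\eta)=\int_Jp\,\dd\tau .
\]
The denominator is positive and at least $\sqrt{4\eta^2-q^2}\,|ab|$. So $w$ is continuous on
$(\kappa,\infty)$, and
\begin{equation}\label{wF}
|w(\eta)-F|\le\sqrt{4\eta^2-q^2}\,\sqrt{|J|F}.
\end{equation}
If $D(\eta)>0$, then $a\ne0$ at all times, and (\ref{teq}) gives $\partial_\tau\arg a=-p$. If
$D(\eta)<0$, then $b\neq0$ at all times, and $\partial_\tau\arg b=4\eta^2+p$. Thus
\[
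w=-[\arg a]_s^t\quad\text{where }D>0,\qquad w=[\arg b]_s^t-4\eta^2|J|\quad\text{where }D<0 .
\]
By (\ref{ab}), $w(\eta)\to0$ as $\eta\to\infty$. We differentiate in $\eta$ between the zeros of $D$ and
integrate from $\eta_0>\kappa$ to $\infty$. Since $w$ is continuous, the zeros contribute nothing, and
\begin{equation}\label{wid}
w(\eta_0)=\Omega_{\eta_0}|J|+[\Theta_{\eta_0}]_s^t .
\end{equation}
Here $\Omega_{\eta_0}$ is the integral (\ref{Om}) restricted to $\eta>\eta_0$, and
\[
\Theta_{\eta_0}=\int_{\{\eta>\eta_0,\ D>0\}}\partial_\eta\arg a\,\dd\eta
-\int_{\{\eta>\eta_0,\ D<0\}}\partial_\eta\arg b\,\dd\eta .
\]
The next step shows that these integrals converge absolutely.

\emph{Step 2: the bound on $\Theta$.} At a fixed time, consider
\[
\Phi(k)=\frac12\log\frac{\max\{|2k-\ii q|\,|a(k)|^2,\ |2k+\ii q|\,|b(k)|^2\}}{\bigl|2k+\ii|q|\bigr|},
\qquad k\in\C^+ .
\]
This function is subharmonic and non-positive. Bounding the maximum from below by its first entry and
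using (\ref{ab}), we see that Lemma \ref{l2} applies with $m=(M+q_+)/2$.

Near a point $\ii\eta$ with $\eta>\kappa$ and $D(\eta)>0$, the function $\Phi-\log|a|$ is harmonic and even
in $\xi$. By the Cauchy--Riemann equations, $\partial_\xi\Phi=\partial_\eta\arg a$ at that point. In the
same way, $\partial_\xi\Phi=\partial_\eta\arg b$ where $D<0$. Now (\ref{var}) yields
\begin{equation}\label{Th}
|\Theta_{\eta_0}|\le\frac{\pi(M+q_+)}{4\eta_0}.
\end{equation}

\emph{Step 3: conclusion.} If $q\ne0$, let $\eta_0\to\kappa$ in (\ref{wF}) and (\ref{wid}). This gives the
exact identity
\begin{equation}\label{exact}
\int_s^t|u(0,\tau)|^2\dd\tau=\Omega\,(t-s)+\Theta_\kappa(t)-\Theta_\kappa(s),
\end{equation}
and (\ref{main}) follows from (\ref{Th}).

If $q=0$, take $\eta_0=|J|^{-1/2}$ and note that $0\le\Omega-\Omega_{\eta_0}\le4\eta_0^2$. The quantity
$E=|F-\Omega|J||$ then satisfies $E\le2\sqrt F+4+\frac\pi2M|J|^{1/2}$. By (\ref{OmM}),
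\[
2\sqrt F\le2\sqrt E+2M|J|^{1/2}\le E/2+2+2M|J|^{1/2}.
\]
Hence $E\le12+(4+\pi)M|J|^{1/2}$.
\end{proof}

Because (\ref{main}) depends on the data only through $\Omega$ and $M$, it can be applied at late times
to the non-homogeneous problem.

\begin{thm}\label{t2}
Let $q\in\R$, $u_0\in L^2(\R_+)$, and let $h$ satisfy (\ref{h}). As $t\to\infty$, $\Delta(\cdot,t)$ converges
locally uniformly in $\C^+$ to a function $\Delta_\infty\not\equiv0$. If $\Omega_\infty$ is defined by
(\ref{Om}) with $D(\eta)=-\ii\Delta_\infty(\ii\eta)$, then
\[
\lim_{T\to\infty}\frac1T\int_0^T|u(0,t)|^2\dd t=\Omega_\infty .
\]
\end{thm}

\begin{proof}
By (\ref{Zt}) and (\ref{ab}), $|\Delta_t|\le4|k||h|$, and $h\in L^1$. So the limit exists. For large $\eta$
and all $t$, (\ref{ab}) and (\ref{D}) give $D\ge(1-M_*/2\eta)^2(2\eta-q-M_*)$. Hence
$\Delta_\infty\not\equiv0$, and its zeros are isolated. By dominated convergence, the value of $\Omega$ for
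$u(\cdot,t)$ tends to $\Omega_\infty$.

Fix $L\ge1$, and let $v$ solve the homogeneous problem with $v(\cdot,s)=u(\cdot,s)$. Iterating the local
Lipschitz estimate gives
\[
\|u-v\|_{X[s,s+L]}\le C(L,M_*,q)\,\|h\|_{L^{4/3}(s,s+L)}\to0\qquad(s\to\infty).
\]
Theorem \ref{t1}, applied to $v$, now shows that
\[
\limsup_{s\to\infty}\Bigl|\int_s^{s+L}|f|^2\dd t-\Omega_\infty L\Bigr|\le C(M_*,q)\,L^{1/2}.
\]
Sum over consecutive intervals of length $L$, let $T\to\infty$, and then let $L\to\infty$.
\end{proof}

\section{The spectral functions for $T=\infty$}

We turn to the limit $T\to\infty$. The functions $A$ and $B$ enter the jump matrix only through $\Gamma$,
and $\Gamma$ converges whether or not the boundary values decay.

\begin{thm}\label{t3}
Under the assumptions of Theorem \ref{t2}, $\Gamma(\cdot\,;T)$ converges as $T\to\infty$, in planar measure on
every compact subset of $II$, to a meromorphic function $\Gamma_\infty$. Its poles lie among the zeros of
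$a(\cdot,0)\Delta_\infty$. If $h=0$, then
\[
\Gamma_\infty(k)=\tilde\Gamma(k):=\frac{(2k+\ii q)\,b^*(k,0)}{a(k,0)\,\Delta(k)} .
\]
\end{thm}

\begin{proof}
From (\ref{Del}),
\[
\ee^{4\ii k^2t}\,a\,Z=(2k+\ii q)\,b^*\,\psi+\Delta\begin{pmatrix}1\\0\end{pmatrix}.
\]
Put $t=T$, apply $Y^{-1}(k,T)$ and take the second component. Let $P(k,t)$ denote the second component of
$Y^{-1}Z$, which is analytic in $\C^+$. By (\ref{AB}), (\ref{Gam}) and $d=a(k,T)$, we obtain
\begin{equation}\label{GT}
\Gamma(k;T)=\frac{P(k,T)}{a(k,0)\Delta(k,T)}
-\ee^{-4\ii k^2T}\,\frac{(2k+\ii q)\,b^*(k,T)}{a(k,T)\Delta(k,T)} .
\end{equation}

Let $\mathcal K\subset II$ be compact and free of zeros of $\Delta_\infty$. For large $t$, $|\Delta|$ is bounded
below on $\mathcal K$, and (\ref{Zt}) gives
\[
\partial_t\frac{Y^{-1}Z}{\Delta}=-4\ii k\,\ee^{-4\ii k^2t}\,
\frac{(2k-\ii q)\,\bar h\,(a^*)^2-(2k+\ii q)\,h\,(b^*)^2}{\Delta^2}\;\psi(k,0).
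\]
On $\mathcal K$ we have $|\ee^{-4\ii k^2t}|\le\ee^{-2\delta t}$ for some $\delta>0$, so the right side is integrable in
$t$, uniformly in $k$. Thus $P/\Delta$, and with it $P$, converges uniformly on $\mathcal K$. The maximum principle on
small discs around the zeros of $\Delta_\infty$ shows that $P(\cdot,T)$ converges locally uniformly in $II$ to an
analytic function $P_\infty$. We set $\Gamma_\infty=P_\infty/(a(\cdot,0)\Delta_\infty)$. If $h=0$, then $Y^{-1}Z$ is
constant in time and $P=(2k+\ii q)b^*(k,0)$.

The last term of (\ref{GT}) is $O(\ee^{-\delta T})$ on $\mathcal K$, except where $|a(k,T)|<\ee^{-\delta T}$. By
(\ref{loga}), this exceptional set meets each horizontal line in a set of length at most $\pi M_*/(2\delta T)$. Its area in
$\mathcal K$ therefore tends to $0$. Since the zeros of $a(\cdot,0)\Delta_\infty$ can be removed with discs of arbitrarily
small area, the theorem follows.
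\end{proof}

The following theorem says exactly when the boundary values decay in the mean square sense, and gives the
limits of $A$ and $B$ separately in that case. We denote by $\Arg$ the argument in $(-\pi,\pi]$.

\begin{thm}\label{t4}
Let $h=0$, $q\ne0$ and $u_0\in L^2(\R_+)$. The following are equivalent:
\[
u(0,\cdot)\in L^2(0,\infty);\qquad u(0,\cdot)\in L^2(\R);\qquad D\ge0\ \text{ on }(\kappa,\infty).
\]
Suppose that they hold. Then $a_e=\Delta/(2k-\ii q)$ has the form (\ref{fact}), with zeros $k_j$ repeated according to
multiplicity and with a measure $\mu$. Its imaginary zeros have even multiplicity and lie above $\ii\kappa$. Let $a_+$ be
the function (\ref{fact}) built from the zeros in $II$, the imaginary zeros with half their multiplicity, and the
measure $\mu|_{(-\infty,0)}+\frac12\mu|_{\{0\}}$. Then:
\begin{itemize}
\item[\rm(a)] $a(k,t)\to a_+(k)$ and $b(k,t)\to0$ as $t\to\infty$, locally uniformly in $\C^+$;
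\item[\rm(b)] $A(k;T)\to a(k,0)/a_+(k)$ and $B(k;T)\to b(k,0)/a_+(k)$ as $T\to\infty$, locally uniformly in $I$;
\item[\rm(c)] the boundary values satisfy
\begin{equation}\label{sum}
\int_{-\infty}^\infty|u(0,t)|^2\dd t=\sum_j\bigl|\Arg(4k_j^2+q^2)\bigr|
+\frac1\pi\int_\R\frac{4|s|}{4s^2+q^2}\,\dd\mu(s).
\end{equation}
\end{itemize}
\end{thm}

\begin{proof}
The third condition means that $\Omega=0$, so the equivalence follows from Theorem \ref{t1}. Assume it from now on.

\emph{Step 1: the imaginary axis.} We claim that at all times
\begin{equation}\label{nz}
a(\ii\eta,t)\ne0\ \ (\eta\ge\kappa),\qquad a_e(\ii\eta)>0\ \ (0<\eta\le\kappa).
\end{equation}
For $\eta>\kappa$, a zero of $a$ would give $D<0$. For $\eta<\kappa$, the expression
$a_e=|a|^2-\frac{2\eta+q}{2\eta-q}|b|^2$ is positive.

It remains to consider $\eta=\kappa$. If $q>0$, then $D(\kappa)=-2q|b|^2$, so $b(\ii\kappa)=0$ and $a(\ii\kappa)\ne0$. If $q<0$
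and $a(\ii\kappa)=0$, then $b(\ii\kappa)\neq0$ and $D(\eta)=-2(\eta-\kappa)|b(\ii\kappa)|^2+O((\eta-\kappa)^2)$. This is negative
just above $\kappa$, which is excluded. In both cases $a_e(\ii\kappa)=|a(\ii\kappa)|^2>0$. This proves (\ref{nz}).

It follows that the function in (\ref{exact}) is
\begin{equation}\label{Tha}
\Theta_\kappa(t)=-\arg a(\ii\kappa,t),
\end{equation}
where the argument is continued down the imaginary axis from the value $0$ at $\ii\infty$.

\emph{Step 2: existence of the limit.} Let $k\in I$. Then $\Re(-4\ii k^2)=8\xi\eta>0$ and $b$ is bounded. Solving the
first equation in (\ref{teq}) from $t=\infty$, we get
\[
|b(k,t)|\le|2k-\ii q|\int_t^\infty\ee^{-8\xi\eta(\tau-t)}|f(\tau)|\,\dd\tau .
\]
So $b(k,\cdot)$ belongs to $L^2(0,\infty)$ and tends to $0$. The second equation then shows that $a_t\in L^1(0,\infty)$.
By Vitali's theorem, $b\to0$ and $a\to\tilde a$ locally uniformly in all of $\C^+$, for some analytic $\tilde a$. By
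(\ref{ab}), $\tilde a$ has the form (\ref{fact}); call its measure $\tilde\mu$. The conservation of $\Delta$ gives
\begin{equation}\label{aa}
a_e=\tilde a\,\tilde a^* .
\end{equation}
The operation $*$ reflects the zeros and the measure in the imaginary axis. Together with (\ref{nz}), this proves the
assertions about $a_e$.

\emph{Step 3: two differential inequalities.} For $k\in I$, put $y_1=\sqrt{2k+\ii q}\,b$, $y_2=\sqrt{2k-\ii q}\,a$ and
$\zeta=\sqrt{2k+\ii q}\,\sqrt{2k-\ii q}$, with principal roots. Then $\zeta^2=4k^2+q^2$ and $\gamma=\Arg\zeta\in(0,\pi/2)$.
Equation (\ref{teq}) takes the Kaup--Newell form
\[
y_1'=(-4\ii k^2+\ii|f|^2)y_1+\zeta fy_2,\qquad y_2'=-\ii|f|^2y_2-\zeta\bar fy_1 .
\]
For $N_j=|y_j|^2$ and $\sigma=fy_2\bar y_1$, it follows that
\[
N_1'=2\Im(\zeta^2)N_1+2\Re(\zeta\sigma),\qquad N_2'=-2\Re(\bar\zeta\sigma).
\]
Adding these equations and completing the square, we find
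\begin{equation}\label{in1}
(N_1+N_2)'\ge4\Re\zeta\,\Im\zeta\,N_1-4\Im\zeta\,|f|\sqrt{N_1N_2}\ge-\tan\gamma\,|f|^2(N_1+N_2).
\end{equation}
Next let $\Lambda=\zeta N_2+\bar\zeta N_1\neq0$ and $\ell=\Im(\zeta^2)\sqrt{N_1N_2}/|\Lambda|$. Then
\begin{equation}\label{in2}
(\Arg\Lambda)'=-\frac{2\Im(\zeta^2)}{|\Lambda|^2}\Bigl(\Re(\sigma\Lambda)+\Im(\zeta^2)N_1N_2\Bigr)
\le2|f|\ell-2\ell^2\le\frac{|f|^2}2 .
\end{equation}
(This inequality is the one behind the loss of mass under the B\"acklund transformation for the derivative NLS equation
\cite{PSS17,BP22}.)

\emph{Step 4: proof of (a) and (b).} Integrating (\ref{in1}) over $(0,\infty)$ gives
\[
|2k-\ii q|\,|\tilde a(k)|^2\ge(N_1+N_2)(k,0)\,\exp\Bigl(-\tan\gamma\int_0^\infty|f|^2\dd t\Bigr),\qquad k\in I.
\]
So $\tilde a$ has no zeros in $I$. Now let $\xi\in[s_1,s_2]\subset(0,\infty)$ and $\eta\to0$. Then $\tan\gamma=O(\eta)$ and
$|2k+\ii q|/|2k-\ii q|=1+O(\eta)$. Hence $-\log|\tilde a|\le|W|+O(\eta)$, where $W$ corresponds to $u_0$. The Poisson
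integral of $\tilde\mu$ is at most $-\log|\tilde a|$ and converges weakly to $\tilde\mu$. By Lemma \ref{l3},
$\tilde\mu((s_1,s_2))=0$. Thus $\tilde\mu$ vanishes on $(0,\infty)$, and (\ref{aa}) forces $\tilde a=a_+$. This proves (a).

At $t=T$ we have $\Delta\cdot(0,1)^T=(2k-\ii q)a^*\psi-\ee^{4\ii k^2T}bZ$. Both $\psi$ and $Z$ solve (\ref{teq}), so applying
$Y^{-1}(k,T)$ gives
\[
\Delta(k)\begin{pmatrix}B(k;T)\\A(k;T)\end{pmatrix}
=(2k-\ii q)\,a^*(k,T)\,\psi(k,0)-\ee^{4\ii k^2T}\,b(k,T)\,Z(k,0).
\]
Since $\Delta=(2k-\ii q)a_+a_+^*$, assertion (b) follows away from the zeros of $\Delta$. The maximum principle extends it to
these zeros.

\emph{Step 5: proof of (c).} We must pass to the limit in (\ref{Tha}). Zeros of $a(\cdot,t)$ may approach the imaginary axis,
so we first determine from which side they can come.

Suppose that $a(k,t)=0$ for some $k\in I$. Then $\Arg\Lambda=-\gamma$ at time $t$. By (a) and Step 4, $\Arg\Lambda\to\gamma$ as
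time tends to infinity. Hence (\ref{in2}) gives
\[
\int_t^\infty|f|^2\dd\tau\ge4\gamma=2\Arg(4k^2+q^2).
\]
For large $t$ the left side is less than $\pi$. In view of (\ref{nz}), $a(\cdot,t)$ then has no zeros in the region $\xi\ge0$,
$\eta\ge\sqrt{\xi^2+\kappa^2}$. So the argument in (\ref{Tha}) can be continued from infinity along the hyperbola
$\eta=\sqrt{\xi^2+\kappa^2}$, $\xi\ge0$, instead of the axis. On this curve $a_+$ does not vanish, and $|1-a|\le M/(2\eta)$ controls its
far part uniformly in $t$. Therefore $\Theta_\kappa(t)\to-\arg a_+(\ii\kappa)$, with the argument continued through $I$.

We evaluate this limit factor by factor in (\ref{fact}). A zero $z=x+\ii y$ of $a_+$ has $x\le0$, with $y>\kappa$ if $x=0$. It
contributes
\[
\Arg\bigl(|x|+\ii(y+\kappa)\bigr)+\Arg\bigl(|x|+\ii(y-\kappa)\bigr)=\bigl|\Arg(4z^2+q^2)\bigr| .
\]
This is at most $\pi y/\kappa$, so the series converges. The exponential factor contributes
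$\frac1\pi\int_{s<0}|s|(s^2+\kappa^2)^{-1}\dd\mu(s)$. By the symmetry of the zeros and of $\mu$, the limit $\Theta_\kappa(+\infty)$
is one half of the right side of (\ref{sum}).

Finally, $\overline{u(x,-t)}$ solves the same problem and has the spectral functions $a^*(k,-t)$, $b^*(k,-t)$. It thus has the
same $a_e$, while its function (\ref{Tha}) is $-\Theta_\kappa(-t)$. Hence $\Theta_\kappa(-\infty)=-\Theta_\kappa(+\infty)$, and
(\ref{exact}) gives (\ref{sum}).
\end{proof}

\begin{rem*}
By (b), the global relation for $T=\infty$, namely $aB=bA$ in $I$, holds whenever the boundary values are square integrable.
By (\ref{exact}) and (\ref{Tha}), the integral of $|u(0,t)|^2$ over $t>0$ equals $\arg a(\ii\kappa,0)$ plus one half of
(\ref{sum}).
\end{rem*}

\section{Concluding remarks}

1. For the standing wave $u=2\eta\sech(2\eta x+\phi)\,\ee^{4\ii\eta^2t}$ with $q=2\eta\tanh\phi$, we have $M=2\eta-q$ and
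$\Omega=|u(0,t)|^2=4\eta^2-q^2$. So (\ref{OmM}) is sharp. In particular, for $q<0$ and $h=0$ all solutions with $M\le2|q|$ have
square integrable boundary values, and $2|q|$ cannot be increased.

For $q=0$ and $u_0=N\sech x$ with $N$ a positive integer, the eigenvalues are $\ii(N-j+\frac12)$, $1\le j\le N$ \cite{SY74}.
The mean of $|u(0,t)|^2$ is then $2N^2$ for even $N$ and $2N^2-1$ for odd $N$. For $N=2$ this agrees with the explicit formula
$|u(0,t)|^2=32/(5+3\cos8t)$, whose mean is $8$.

\medskip

2. The constant $\pi$ in (\ref{main}) is optimal for $q<0$. Take $k_0=\xi_0+\ii\eta_0$ with $\xi_0>0$, $\eta_0>\kappa$, and
\[
u_0(x)=2\eta_0\sech\bigl(2\eta_0(x-L)\bigr)\,\ee^{-2\ii\xi_0x}.
\]
As $L\to\infty$, we have $M\to4\eta_0$, while $b\to0$ and $a\to(k-k_0)/(k-\bar k_0)$ locally uniformly. For large $L$, therefore,
$\Omega=0$ and $a_e$ has zeros near $k_0$ and $-\bar k_0$. By (\ref{sum}),
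$\int_\R|f|^2\ge2\Arg(4k_0^2+q^2)-o(1)$. Letting $\xi_0\to0$ and then $\eta_0\to\kappa$, we see that $|q|M^{-1}\int_\R|f|^2$ comes
arbitrarily close to $\pi$.

\medskip

3. Let $h=0$, $q\ne0$ and $u_0\in H^1$. The solution is bounded in $H^1$ and its time derivative is bounded in the dual space,
so $f$ is uniformly continuous. Theorem \ref{t1} then shows that $u(0,t)\to0$ if and only if $\Omega=0$. Stationary eigenvalues
of even multiplicity thus do not prevent decay: each unit of their multiplicity adds just $\pi$ to (\ref{sum}). It also follows
that the rate $t^{-1/2}$, mentioned in \cite[Section 4]{IS13} for data without stationary solitons, is never attained when
$q\ne0$. For $q>0$, decay requires $b(\ii q/2)=0$, in agreement with the observation made there.

\medskip

4. Some questions are left open. We obtain no pointwise decay rates, and Theorem \ref{t4} does not cover $q=0$. For $h\ne0$, the
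limits $\Delta_\infty$ and $\Gamma_\infty$ are determined by $u_0$ and $h$, but not explicitly. Theorem \ref{t3} shows that the
lack of a fixed asymptotic form of the boundary values, emphasized in \cite{ACK26}, does not prevent the jump datum from having a
limit in $II$. We have not studied the values of $\Gamma_\infty$ on the cross for $h\neq0$, nor the solvability of the RH problem
that they would define.

\end{document}
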